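# Cancelling dissipation in glass with frequency-swept phononic hole burning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant absorption by two-level systems (TLS) limits phonon lifetimes in cold amorphous solids. A continuous acoustic tone burns a spectral hole in this absorption, but the remaining loss falls only as the inverse square root of the drive intensity. We show theoretically that sweeping the frequency of the drive, at constant intensity and with no bias field, removes this limit. We solve the Bloch equations of a spectrally white TLS ensemble in the strong-drive limit, retaining all coherent drive-probe terms. The resonant loss passes through zero at a finite intensity and then becomes negative. At sufficient intensity it can be made negative throughout a window wider, by any prescribed factor, than the hole burnt by a single tone of equal intensity. This holds for every allowed ratio of the TLS relaxation times and survives averaging over coupling strengths. In the strong-drive limit, a fast triangular sweep turns the loss of lifetime-limited TLS into a gain exceeding 10% of the unsaturated absorption.

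## I. Introduction

Glasses and disordered surface layers host tunneling defects that absorb microwave-frequency phonons at low temperature [1]. These two-level systems (TLS) limit a growing range of acoustic devices [2]. Because they can be saturated, the dissipation they cause can be changed in situ.

Behunin *et al.* [3] used a continuous drive to reduce the TLS absorption of a detuned probe in silica by more than 90%. Later work treated distributed couplings [4], gave the line shape in closed form [5], and resolved the hole in a surface-acoustic-wave resonator [6]. The resulting theory remains in use [7]. For a drive of intensity $J_{\rm D}$ and a probe detuned from it by $\delta$, it gives the decay rate

$$
\frac{\Gamma_{\rm R}}{\Gamma_{\rm R}^{(0)}}=1-\frac{s^2-1}{s}\,\frac{1+s}{(1+s)^2+\delta^2T_2^2},\qquad s=\sqrt{1+J_{\rm D}/J_c}.\tag{1}
$$

Here $\Gamma_{\rm R}^{(0)}$ is the unsaturated rate, $J_c$ the critical intensity and $T_2$ the TLS dephasing time. The loss never falls below $1/s$, and the hole has half-width $(1+s)/T_2$.

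Other approaches need an additional control or a special ensemble. An electric bias that carries TLS through a pump can invert them and produce lasing [8,9], and a fast periodic bias reduces loss by interference [10]. A driven bath of identical TLS can amplify [11] through the Mollow gain process [12], but in a white ensemble that gain is offset by absorption from other TLS. Frequency-modulated driving has been studied for two-level atoms [13] and as a source of inversionless gain in three-level atoms [14].

In this paper, we show that the drive alone can cancel the absorption of a white ensemble. Adiabatic passage and dressed-state gain are established ideas. What is new, to our knowledge, is that a periodic sweep arranges them so that the net loss is negative over a whole band, for every class of TLS. The result is analytical, and we report no measurements or simulations.

The mechanism is as follows. Let the drive alternate between frequencies below and above the probe, with adiabatic glides that invert every TLS they cross. Consider a TLS slightly above the probe frequency. The drive repels its transition, so it resonates with the probe only while the drive is high. Relaxation acts over many cycles and favors the ground state in the half-cycle when the drive is farther away, which for this TLS is when the drive is low. The probe therefore meets the TLS when it is inverted. The same holds, mirrored, for a TLS slightly below the probe.

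*System and drive:* We use the Bloch equations of Ref. [3], in the rotating-wave approximation and with a flat density of states. The TLS, probe and drive are detuned from a common center frequency by $x$, $\delta$ and $\nu(t)$. The drive has constant Rabi frequency $R$, with $J_{\rm D}/J_c=R^2T_1T_2$. In the frame following its phase,

$$
\dot{\mathbf S}=-\Lambda\,\mathbf b\times\mathbf S-G\mathbf S+\gamma_1\hat{\mathbf z},\qquad \Lambda\mathbf b=(R,\,0,\,x-\nu).\tag{2}
$$

Here $|\mathbf b|=1$, $\gamma_j=1/T_j$, $G={\rm diag}(\gamma_2,\gamma_2,\gamma_1)$, and $\mathbf S$ is normalized to equal $\hat{\mathbf z}$ in thermal equilibrium. We write

$$c=(x-\nu)/\Lambda,\qquad \eta=\delta-\nu,\qquad A=\Gamma_{\rm R}/\Gamma_{\rm R}^{(0)}.$$

A *sweep* is a continuous, piecewise linear $\nu(t)$ of period $\tau$ with nonzero slopes. Brackets $\langle\cdot\rangle$ denote the average over a period. The probe is weak, its amplitude changes little during $\tau$, $T_1$ or $T_2$, and it counter-propagates with the drive as in Ref. [3].

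An *ensemble* is any mixture of classes $(R,T_1,T_2)$, each white in $x$ and weighted by its share of the unsaturated loss. We require $0<R\le R_{\max}$ and $T_2\le2T_1$, with both times bounded away from zero and infinity. This covers the model of Ref. [3]. It also covers the tunneling model with its usual lower cutoff on the tunneling energy, with arbitrary defect orientations and mode profiles.

The *strong-drive limit* multiplies $R$, $\nu$ and $\delta$ by $\lambda\to\infty$ at fixed $\tau$, $T_1$ and $T_2$. Thus $J_{\rm D}\propto\lambda^2$.

*Background theory:* Averaging $d|\mathbf S|^2/dt$ over a period gives

$$
\langle S_z\rangle=\langle S_z^2\rangle+\frac{T_1}{T_2}\langle S_1^2+S_2^2\rangle>0.\tag{3}
$$

No periodic drive inverts any TLS on average. Theories that weight a fixed absorption line by the mean population, such as Eq. (1), therefore always predict positive loss.

A strongly driven TLS instead follows $\mathbf b$, with a polarization $P(x,t)$ given by the periodic solution of

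$$
\dot P=\gamma_1c-g_0P,\qquad g_0=\gamma_1c^2+\gamma_2(1-c^2).\tag{4}
$$

**Result 1.** *For any sweep and ensemble, $A$ converges in the strong-drive limit, uniformly on bounded intervals of $\delta$, to the ensemble average of*

$$
A_\infty(\delta)=\Big\langle\Theta(|\eta|-R)\,{\rm sgn}(\eta)\big[(1+\rho)P(\nu+k,t)+\rho P(\nu-k,t)\big]\Big\rangle,\tag{5}
$$

*where $\Theta$ is the step function, $k=\eta\sqrt{1-R^2/\eta^2}$ and $\rho=(\eta-k)^2/4\eta k$.*

The first term comes from the Stark-shifted TLS transition, and the second from the three-photon transition. As a check, formally setting $\nu=0$ gives $|\delta k|/(k^2+R^2T_1/T_2)$ for $|\delta|>R$. For $|\delta|\gg R$ this is the strong-drive form of Eq. (1).

*Cancellation of dissipation:* When the period is short compared with the relaxation times, $P$ approaches

$$
\bar P(x)=\gamma_1\langle c\rangle/\langle g_0\rangle.\tag{6}
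$$

Suppose that the sweep is symmetric, $\nu(t+\tau/2)=-\nu(t)$. Then $\bar P(x)$ has the sign of $x$. At $\delta=0$ we have $\eta=-\nu$ and $|k|<|\nu|$, so both arguments $\nu\pm k$ have the sign opposite to $\eta$. Every contribution to Eq. (5) is then a gain.

**Result 2.** *Any symmetric sweep with amplitude above $R_{\max}$, repeated fast enough, gives $\Gamma_{\rm R}<0$ at its center frequency for all sufficiently large $\lambda$.*

For identical TLS with $T_2\ge T_1$, a fast triangular sweep between $\pm2R$ gives $A_\infty(0)<-0.1$ (Supplemental Information Sec. E).

A wide window is obtained by letting the drive dwell near $\pm W$ and glide quickly between these values. For $|\delta|<W-R$, the loss then approaches $A_2$, where

$$
\begin{aligned}
-2A_2(\delta)={}&\big[\bar P(W-k_-)-\bar P(k_+-W)\big]\\
&+\sum_\pm\rho_\pm\big[\bar P(k_\pm+W)-\bar P(k_\pm-W)\big].
\end{aligned}\tag{7}
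$$

Here $k_\pm=\sqrt{(W\pm\delta)^2-R^2}$, and $\rho_\pm$ is $\rho$ at $\eta=W\pm\delta$. We show in the Methods section that $\bar P$ is strictly increasing for this drive whenever $T_2\le2T_1$. Since $k_++k_-<2W$, all three brackets are positive.

**Result 3.** *For every ensemble and every $B>0$, there are a sweep and a finite $\lambda_*$ such that, for all $\lambda\ge\lambda_*$, $\Gamma_{\rm R}<0$ at every probe frequency within $\lambda B$ of the center.*

With the frequencies held fixed, $A$ is continuous in the drive amplitude and equals one when the drive is off. Each probe frequency in the window therefore has a finite intensity at which the resonant loss is exactly zero.

*Comparison with single-tone hole burning:* Both limits set by Eq. (1) are exceeded at once. The floor $1/s$ is replaced by a negative value. The single-tone half-width grows as $\lambda R\sqrt{T_1/T_2}$, so choosing $B$ makes the window any prescribed multiple of it.

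The gain can also offset the intensity-independent background $\Gamma_0$ that limited Ref. [3]. For identical TLS with $T_2=2T_1$ and $W=5R/4$, Eq. (7) gives $A_2(0)\approx-0.25$. As $W\downarrow R$, $\rho_\pm$ diverges and $A_2(0)\to-\infty$. For identical couplings, any finite $\Gamma_0$ can thus be cancelled at sufficient intensity.

We prove that $\lambda_*$ is finite but do not compute it, and the following figures are only estimates. Ref. [6] inferred $T_2=2T_1\approx2\ \mu$s and a single-phonon Rabi frequency of 25 kHz, so $10^5$ phonons give $R/2\pi\approx8$ MHz. For a triangular sweep with $W=2R$ and $\tau=1\ \mu$s, the Landau-Zener exponent $\pi R^2/2|\dot\nu|$ is about 10. The loss from unswept TLS is of order $1/WT_2\approx0.005$. Both corrections are small compared with a gain of 0.1.

Wide windows are more demanding, because $A_2(0)\simeq-\tfrac{9}{16}(R/W)^4$ at large $W$. Strong dephasing reduces the gain by a factor of order $T_2/T_1$ when $W\sim R$. The model also requires all drive scales to stay well below the phonon frequency, and it omits heating and any drive dependence of $T_1$ and $T_2$. Millikelvin devices with broadband transducers are therefore better candidates than the 1.15 K fiber of Ref. [3]. Finally, $\Gamma_{\rm R}$ is the difference between absorption and emission rates. Its cancellation narrows the phonon line but does not imply that the TLS noise, which decoheres quantum states [2], vanishes.

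In conclusion, the residual loss of phononic hole burning is not a limit of the Bloch model itself. A swept drive of constant, finite intensity removes it entirely, over a band that can exceed the width of the single-tone hole.

## II. Methods

### A. Probe response and an exact identity

The probe adds $a=a_0\exp(-i\int\eta\,dt)$ to the complex Rabi frequency. Let $\mathbf e=(1,-i,0)/\sqrt2$. To first order, $\mathbf S$ changes by $(ia\mathbf Y+{\rm c.c.})/\sqrt2$, where

$$
\dot{\mathbf Y}=i\eta\mathbf Y-\Lambda\mathbf b\times\mathbf Y-G\mathbf Y+i\,\mathbf e\times\mathbf S.\tag{8}
$$

Since $G$ is positive, Eqs. (2) and (8) have unique periodic solutions, and $|\mathbf S|$ is bounded independently of the drive.

The polarization $S_1+iS_2$ changes by $ia\,\mathbf e^\dagger\mathbf Y-ia^*\mathbf e^\dagger\mathbf Y^*$. The second term is a four-wave-mixing product of wavevector $2q_{\rm D}-q$, which is not phase matched to the probe. The first determines the decay rate. Without the drive, $\mathbf e^\dagger\mathbf Y=[\gamma_2+i(x-\delta)]^{-1}$, so the normalized loss is

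$$
A=\frac1\pi\int dx\ {\rm Re}\langle\mathbf e^\dagger\mathbf Y\rangle.\tag{9}
$$

Let $\mathbf Z$ be the periodic solution of the adjoint equation

$$
\dot{\mathbf Z}=i\eta\mathbf Z-\Lambda\mathbf b\times\mathbf Z+G\mathbf Z-\mathbf e.\tag{10}
$$

Averaging $d(\mathbf Z^\dagger\mathbf Y)/dt$ gives $\langle\mathbf e^\dagger\mathbf Y\rangle=\langle\mathbf Z^\dagger(i\mathbf e\times\mathbf S)\rangle$. The real vector $\mathbf N=i\mathbf Z^*\times\mathbf Z$ obeys

$$
\dot{\mathbf N}=-\Lambda\mathbf b\times\mathbf N+({\rm tr}\,G-G)\mathbf N-i(\mathbf e^*\times\mathbf Z+\mathbf Z^*\times\mathbf e).
$$

Together with Eq. (2), this yields

$$
\frac{d}{dt}(\mathbf S\cdot\mathbf N)=\mathbf N\cdot\mathbf T-2\,{\rm Re}\,\mathbf Z^\dagger(i\mathbf e\times\mathbf S),\qquad \mathbf T=\gamma_1\hat{\mathbf z}+({\rm tr}\,G-2G)\mathbf S.
$$

The left side averages to zero. Hence, exactly,

$$
A=\frac1{2\pi}\int dx\,\langle\mathbf N\cdot\mathbf T\rangle,\qquad|\mathbf N\cdot\mathbf T|\le C|\mathbf Z|^2.\tag{11}
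$$

Throughout, $C$ denotes constants independent of $\lambda$ and $x$. Because Eq. (11) is quadratic in $\mathbf Z$, the leading order of $\mathbf Z$ will suffice.

### B. Strong-drive limit

We now scale $x$ by $\lambda$ as well, so that Eq. (11) acquires a prefactor $\lambda$. We first treat one class, with $R>0$. We allow $\delta$ to depend on $\lambda$ and converge to a limit; convergence along all such sequences is equivalent to the uniformity in Result 1.

Use the moving basis

$$
\mathbf e_0=\mathbf b,\qquad\mathbf e_\pm=(c,\,\mp i,\,-R/\Lambda)/\sqrt2,
$$

which satisfies $\mathbf b\times\mathbf e_\sigma=i\sigma\mathbf e_\sigma$ and $\mathbf e_\sigma^\dagger\dot{\mathbf e}_\sigma=0$. The overlaps $c_\sigma=\mathbf e_\sigma^\dagger\mathbf e$ include $c_\pm=(c\pm1)/2$. The diagonal damping rates are $g_0$ and $g_\pm=({\rm tr}\,G-g_0)/2$.

The adiabatic estimate of Supplemental Information Sec. A gives $\mathbf S=P\mathbf b+O(1/\lambda)$ and

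$$
Z_\sigma(t)=\int_t^\infty\!du\;c_\sigma(u)\,e^{i\lambda[\phi_\sigma(t)-\phi_\sigma(u)]-\int_t^ug_\sigma}+O(1/\lambda),\qquad\dot\phi_\sigma=\eta-\sigma\Lambda.\tag{12}
$$

On each linear piece of the sweep, $\ddot\phi_\sigma=-\dot\nu(1-\sigma c)\neq0$. Each piece therefore contains at most one resonance time $t_j$, where $\dot\phi_\sigma=0$, and this resonance is nondegenerate. Supplemental Information Sec. B shows that

$$
\lambda|\mathbf Z|^2\le C/(1+x^2).\tag{13}
$$

At arbitrarily small cost we may thus restrict $x$ to a compact set, remove small neighborhoods of exceptional points in $x$ and $t$, and truncate the integral in Eq. (12).

For $\sigma=\pm$, resonance occurs at

$$\nu_*(x)=\frac{\delta+x}{2}-\frac{R^2}{2(\delta-x)},\qquad\sigma={\rm sgn}(\delta-x).$$

It falls on a corner of the sweep for only finitely many $x$. Elsewhere, stationary phase gives

$$
\sqrt\lambda\,Z_\sigma(t)=\sum_{t_j>t}a_j(t)\,e^{i\lambda[\phi_\sigma(t)-\phi_\sigma(t_j)]}+o(1),\qquad
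|a_j|^2=\frac{2\pi c_\sigma^2(t_j)}{|\ddot\phi_\sigma(t_j)|}\,e^{-2\int_t^{t_j}g_\sigma}.\tag{14}
$$

In the moving basis, $\mathbf N$ equals $(|Z_+|^2-|Z_-|^2)\mathbf b$ plus terms in $Z_0^*Z_\pm$ and their conjugates. Between resonances, each $\sqrt\lambda Z_\sigma$ is, up to $o(1)$, a bounded constant times $\exp(i\lambda\phi_\sigma+\int g_\sigma)$. The products $\lambda Z_0^*Z_\pm$ therefore oscillate as $\exp(\mp i\lambda\int\Lambda)$, and their contribution to the time average tends to zero.

The cross terms between different $t_j$ in $|Z_\pm|^2$ vanish on integration over $x$ (Supplemental Information Sec. C). What remains of $\lambda|Z_\sigma|^2$ is $I_\sigma=\sum_{t_j>t}|a_j|^2$. This is the periodic solution of

$$
-\dot I_\sigma+2g_\sigma I_\sigma=2\pi c_\sigma^2\,\delta_{\rm D}(\eta-\sigma\Lambda),
$$

where $\delta_{\rm D}$ is the Dirac function. By Eq. (4),

$$\mathbf b\cdot\mathbf T\to\gamma_1c+({\rm tr}\,G-2g_0)P=\dot P+2g_\pm P.$$

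Integrating by parts in time, we find

$$
A\to\frac1{2\pi}\int dx\sum_{\sigma=\pm}\sigma\big\langle I_\sigma(\dot P+2g_\sigma P)\big\rangle
=\int dx\sum_{\sigma=\pm}\sigma\big\langle Pc_\sigma^2\,\delta_{\rm D}(\eta-\sigma\Lambda)\big\rangle.\tag{15}
$$

The Dirac function requires $\sigma={\rm sgn}\,\eta$, $|\eta|>R$ and $x=\nu\pm k$. At these points $\sigma c=\pm k/\eta$ and $|\partial_x\Lambda|=k/\eta$. The weights are $(\eta\pm k)^2/4\eta k$, which equal $1+\rho$ and $\rho$. This is Eq. (5).

Supplemental Information Sec. D bounds $|A|$ uniformly over all classes, including those with $R\to0$. Dominated convergence then extends the limit to the ensemble and proves Result 1.

### C. Sign of the loss

Equation (4) bounds $|P|$ and $|\dot P|$, so $P$ varies by at most $C\tau$ in a period. Averaging the same equation gives $|P-\bar P|\le C\tau$. Substituting $\eta=R\cosh u$ shows that $\int_R^\infty\rho\,d\eta<R/8$, so the weights in Eq. (5) have a bounded average for a given sweep shape. Replacing $P$ by $\bar P$ thus changes $A_\infty$ by $O(\tau)$, uniformly over classes and over $\delta$.

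For a symmetric sweep, $\langle c\rangle$ is odd and strictly increasing in $x$, and $\langle g_0\rangle$ is even and positive. The sign argument below Eq. (6) applies, and Result 2 follows from Result 1.

For Result 3, choose $W>B+R_{\max}$ and a small $f>0$. Let $\nu$ run linearly from $W$ to $(1+f)W$ in a time $(1-f)\tau/2$, and then linearly to $-W$ in a time $f\tau/2$. Continue with $\nu(t+\tau/2)=-\nu(t)$.

The glides contribute $O(f)$ to Eq. (5), by the same bound on $\int\rho\,d\eta$. During the dwells, $|\eta|-R$ is bounded away from zero for $|\delta|\le B$. As $f\to0$, $\bar P$ tends uniformly in $x$, for each class, to the odd function

$$
\bar P=\frac{c_1+c_2}{2r+(1-r)(c_1^2+c_2^2)},\qquad r=\frac{T_1}{T_2}\ge\frac12,\tag{16}
$$

where $c_{1,2}$ are the values of $c$ at $\nu=\mp W$. Hence, as $f\to0$ and $\tau\to0$, Eq. (5) tends uniformly on $|\delta|\le B$ to the two-point average

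$$
2A_2=(1+\rho_+)\bar P(k_+-W)+\rho_+\bar P(-k_+-W)-(1+\rho_-)\bar P(W-k_-)-\rho_-\bar P(W+k_-).
$$

Because $\bar P$ is odd, this is Eq. (7).

It remains to show that $\bar P$ increases. The derivative $\partial\bar P/\partial c_1$ has the sign of $2r+(1-r)w$, where

$$
w=2c_2^2-(c_1+c_2)^2=(c_2-c_1)^2-2c_1^2.
$$

The first form gives $w<2$ and the second gives $w>-2$. Since $|1-r|\le r$ for $r\ge1/2$, the derivative is positive. The same holds for $c_2$, and both $c_1$ and $c_2$ increase strictly with $x$.

Thus $A_2<0$ for every class. Its ensemble average is continuous, so it is at most $-3\epsilon$ on $|\delta|\le B$ for some $\epsilon>0$. Fix $f$ and $\tau$ so that the averaged $A_\infty$ is at most $-2\epsilon$ there. Result 1 then supplies $\lambda_*$ such that $A\le-\epsilon$ on the whole interval for all $\lambda\ge\lambda_*$. This proves Result 3.

## III. Supplemental Information

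### A. Adiabatic estimate

We use the standard integration by parts of adiabatic theory [15]. In the moving basis, the homogeneous parts of Eqs. (2) and (8) have generators $i\lambda H+D+K$. Here $H$ is real and diagonal with level spacing $\Lambda$, $D=-{\rm diag}(g_\sigma)$, and $K$ is off-diagonal, bounded and piecewise smooth.

Let $U$ and $U_0$ be the propagators with and without $K$. Both decay at least at the rate $\gamma_m=\min(\gamma_1,\gamma_2)$. Define an off-diagonal matrix $Q$ by $i[H,Q]=K$. Then

$$
\partial_u\big[U(t,u)\,Q\,U_0(u,t')\big]=U\big[-\lambda K+\dot Q-(D+K)Q+QD\big]U_0.
$$

Insert this in $U-U_0=\int UKU_0\,du$, including the bounded jumps of $Q$ at the corners. The result is

$$
\|U-U_0\|\le C\lambda^{-1}(1+t-t')\,e^{-\gamma_m(t-t')}.
$$

The constant depends on $x$ and $R$ only through a lower bound on $\Lambda$.

The adjoint of this estimate gives Eq. (12). Applied to Eq. (2), it gives $P$ as the component along $\mathbf b$. The transverse components are integrals with the nonstationary phase $\lambda\int\Lambda$ and are $O(1/\lambda)$.

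### B. Bound on the adjoint response

Van der Corput's lemma [16] states that, on an interval where $|\ddot\phi|\ge\mu>0$,

$$\Big|\int he^{i\lambda\phi}dt\Big|\le C(\lambda\mu)^{-1/2}\Big(\sup|h|+\int|\dot h|\,dt\Big).$$

Apply it to each piece in Eq. (12) and sum the resulting geometric series. This gives $|\mathbf Z|\le C\lambda^{-1/2}$ for bounded $x$.

Now let $|x|>X=2\max|\nu|+\sup|\delta|+1$, so that $\Lambda\ge1$ and $|\dot\phi_\pm|\ge1$. Put $\zeta=\gamma_2+i\lambda(\delta-x)$. Substitution shows that $\mathbf Z-\mathbf e/\zeta$ solves Eq. (10) with the source $\mathbf e$ replaced by $-i\lambda R\hat{\mathbf z}/\sqrt2\zeta$.

The response to the constant source $\hat{\mathbf z}$ is $O(\lambda^{-1/2})$ uniformly in $x$. Indeed, the lemma covers $\sigma=0$, where $\ddot\phi_0=-\dot\nu$, and the other two phases are nonstationary. Hence

$$|\mathbf Z|\le C\lambda^{-1/2}/|x-\delta|,$$

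which completes Eq. (13). This tail bound is uniform in $0\le R\le R_{\max}$. By dominated convergence, it also shows that $A$ is continuous in $R$ at fixed $\lambda$.

### C. Interference between resonances

A cross term in Eq. (14) has phase $\lambda\Psi$, where $\Psi=\phi_\sigma(t_l)-\phi_\sigma(t_j)$ and $t_j<t_l$. Since $\dot\phi_\sigma$ vanishes at both times,

$$\partial_x\Psi=-\sigma\int_{t_j}^{t_l}c\,dt.$$

On each piece $c=-\dot\Lambda/\dot\nu$. The integral is therefore a rational function of $x$, from the two endpoints, plus

$$
\sum_{{\rm corners}\ m}\Big(\frac1{\dot\nu_m^{\rm after}}-\frac1{\dot\nu_m^{\rm before}}\Big)\sqrt{(x-\nu_m)^2+R^2}.
$$

Because $\nu(t_j)=\nu(t_l)$, the sweep attains a maximum or a minimum $\nu_e$ on $[t_j,t_l]$ that differs from its endpoint value. All corners at that level have coefficients of the same sign, so they cannot cancel. The analytic continuation of $\partial_x\Psi$ thus has a branch point at $x=\nu_e+iR$ and cannot vanish identically.

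The real zeros of $\partial_x\Psi$ are therefore isolated, and we remove small neighborhoods of them. On the remaining compact intervals, $|\partial_x\Psi|$ is bounded below, also for nearby $\delta$. Integration by parts in $x$ makes the cross term $O(1/\lambda)$.

### D. Weakly coupled TLS

TLS with small $R$ do not follow the sweep adiabatically, and we must show that their loss stays bounded. By Eq. (11) and the tail bound of Sec. B, it suffices to bound $\lambda\int_{|x|\le X}\sup_t|\mathbf Z|^2dx$.

On each linear piece $[t_0,t_1]$, let $\mathbf Z^0$ solve Eq. (10) with $G=0$ and $\mathbf Z^0(t_1)=0$. The difference $\mathbf Z-\mathbf Z^0$ solves the damped equation with source $G\mathbf Z^0$ and with jumps of size $|\mathbf Z^0(t_0)|$. Hence $\sup|\mathbf Z|\le C\sup|\mathbf Z^0|$, with $C$ uniform over the ensemble.

On a piece where $\nu=\nu_0+\beta t$, set $t_x=(x-\nu_0)/\beta$ and $u=t-t_x$. Then $x-\nu=-\beta u$ and $\eta=\delta-x-\beta u$. The undamped generator becomes $i\lambda(\delta-x)+L(u)$, where $L$ is skew-Hermitian and independent of $x$. With the unitary $V$ defined by $\dot V=LV$ and $V(0)=1$,

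$$
|\mathbf Z^0(t)|=\Big|\int_{t-t_x}^{t_1-t_x}e^{i\lambda(x-\delta)u}\,V^\dagger(u)\,\mathbf e\;du\Big|.
$$

For $|x|\le X$, all these integration ranges lie in one bounded interval $\mathcal I$.

The Carleson-Hunt theorem [17] states that, for square-integrable $h$,

$$
\int d\omega\,\sup_{u_1<u_2}\Big|\int_{u_1}^{u_2}h(u)e^{i\omega u}du\Big|^2\le C\int|h|^2du.
$$

Apply it to each component of $V^\dagger\mathbf e$ restricted to $\mathcal I$, with $\omega=\lambda(x-\delta)$. Since $|V^\dagger\mathbf e|=1$,

$$\lambda\int_{|x|\le X}\sup_t|\mathbf Z^0|^2dx\le C|\mathcal I|.$$

Summing over the finitely many pieces in a period gives $|A|\le C$ for all $\lambda\ge1$, all $R\le R_{\max}$ and bounded $\delta$.

### E. Worked values

For a fast triangular sweep, $\nu$ is uniform on $[-W,W]$. Changing variables to $y=|\eta|\mp|k|$ in Eq. (5) gives

$$
A_\infty(0)=-\frac{R^4}{2W}\int_{y_-}^{y_+}\frac{\bar P(y)\,dy}{y^2(y^2+R^2)},\qquad y_\pm=W\pm\sqrt{W^2-R^2}.
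$$

If $T_2\ge T_1$, then $\langle g_0\rangle\le\gamma_1$, and for $y>0$

$$
\bar P(y)\ge\langle c\rangle=\frac{2y}{\sqrt{(y+W)^2+R^2}+\sqrt{(y-W)^2+R^2}}.
$$

For $W=2R$ and $y\le R$, this is at least $0.43\,y/R$. Keeping only that part of the integral,

$$A_\infty(0)\le-\frac{0.43}{4}\ln(1+\sqrt3)<-0.1.$$

For the dwelling sweep with $W=5R/4$, $r=1/2$ and $\delta=0$, we have $k_\pm=3R/4$ and $\rho_\pm=1/15$. Equation (16) gives $\bar P(R/2)=0.172$ and $\bar P(2R)=0.951$. Hence

$$A_2(0)=-\tfrac{16}{15}(0.172)-\tfrac1{15}(0.951)\approx-0.25.$$

For large $W$, $\rho_\pm\simeq R^4/16W^4$, $\bar P(W+k_\pm)\to1$ and $\bar P(W-k_\pm)\simeq R^4/2W^4$. These give the coefficient $9/16$ quoted in the text.
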